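\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\fp{\mathfrak p}
\newcommand\bp{\mathbf p}
\newcommand\ord{\operatorname{ord}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{Logarithmic and bounded height for colliding orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $a,b\in\Qbar$ with $a^2\neq b^2$, let $S$ be the set of parameters $t$ at which the orbits of $a$ and $b$ under $z^2+t$ meet. DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye showed that $S$ has bounded height if exactly one of $a,b$ is an algebraic integer. With no integrality hypothesis, we show that the height of $t\in S$ is at most logarithmic in its degree unless $a^2$ and $b^2$ are Galois conjugate, and that $S$ always has finitely many elements of each degree. We obtain bounded height when $ab=0$, and also under a weaker local condition than theirs. The last result holds for $z^d+t$ with any $d\geq2$, where previously $d$ had to be a prime power.
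\end{abstract}

\maketitle

\section{Introduction}

Write $h$ for the absolute logarithmic Weil height. For $d\geq 2$, $f_t(z)=z^d+t$ and $a,b\in\Qbar$, we study the growth of $h$ on the set
$$S:=\{t\in\Qbar:\ f_t^m(a)=f_t^n(b)\text{ for some }m,n\geq0\}.$$
In the quadratic case our results read as follows.

\begin{theorem}\label{thm:quadratic}
Let $d=2$ and $a^2\neq b^2$.
\begin{itemize}
\item[(1)] The set $S$ has finitely many elements of each degree over $\Q$.
\item[(2)] If $a^2$ and $b^2$ are not conjugate over $\Q$ (for instance, if $a,b\in\Q$), then
$$h(t)\leq\kappa\log[\Q(t):\Q]+C\qquad\text{for all }t\in S,$$
where $\kappa$ is an absolute constant and $C$ depends on $a$ and $b$.
\item[(3)] The set $S$ has bounded height if $ab=0$. It also has bounded height if $|a+b|_v>1$ and $|a-b|_v>1$ at some finite place $v$.
\end{itemize}
\end{theorem}

DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite[Theorem~1.1]{DGKNTY} proved bounded height when exactly one of $a,b$ is an algebraic integer, which is a special case of (3). They expect bounded height whenever $a^2\neq b^2$. We do not prove this in full. Part (2) gives it up to a logarithm, and part (1) gives, for every pair, the finiteness statement that would follow from it by Northcott's theorem.

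Their expectation is an instance of the following conjecture, modelled on the bounded height theorem of Amoroso, Masser and Zannier \cite{AMZ}. A map is \emph{special} if it is conjugate to a power map, to plus or minus a Chebyshev polynomial, or to a Latt\`es map. A pair $(f,a)$ is \emph{isotrivial} if one change of coordinates makes both $f$ and $a$ defined over $\Qbar$.

\begin{conjecture}[{\cite[Conjecture~1.5]{DGKNTY}}]\label{conj}
Over the function field of a curve over $\Qbar$, consider rational maps $f,g$ of degree at least $2$, not both special, and points $a,b$ of the projective line. Suppose that neither $(f,a)$ nor $(g,b)$ is isotrivial, and that $f^m(a)\neq g^n(b)$ for all $m,n\geq0$. Then the parameters at which the specialized orbits meet have bounded height.
\end{conjecture}

Recent work on colliding orbits, such as \cite{GS}, prescribes the point at which the orbits meet, and this forces bounded height by canonical height estimates. Here the meeting point is free. When it is reached after $n$ steps, the general estimate in \cite{DGKNTY} is $h(t)=O(d^n/[\Q(t):\Q])$, which gives no bound in terms of the degree alone. Our first main result provides one.

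\begin{theorem}\label{thm:log}
Let $d\geq2$ and $a^d\neq b^d$.
\begin{itemize}
\item[(1)] The set $S$ has finitely many elements of each degree over $\Q$.
\item[(2)] Assume that $\overline{\sigma(a^d)}\neq\omega\,\sigma(b^d)$ for every embedding $\sigma:\Qbar\to\C$ and every $\omega$ with $\omega^{d-1}=1$. Then
$$h(t)\leq\kappa\log[\Q(t):\Q]+C\qquad\text{for all }t\in S,$$
where $\kappa$ depends only on $d$, and $C$ only on $d,a,b$.
\end{itemize}
\end{theorem}

The second main result removes the logarithm in several situations. Let $\mu_d$ be the group of $d$-th roots of unity.

\begin{theorem}\label{thm:bounded}
Let $d\geq2$ and $a^d\neq b^d$. Each of the following conditions implies that $S$ has bounded height.
\begin{itemize}
\item[(A)] At some finite place $v$ we have $|a-\xi b|_v>1$ for all $\xi\in\mu_d$.
\item[(B)] The degree $d$ is a power of a prime $p$, and at some $v\mid p$ we have $\max(|a|_v,|b|_v)=|a-b|_v=1$.
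\item[(C)] We have $a=0$, and either $d$ is a prime power or no conjugate of $b$ has complex absolute value $1$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:quadratic} follows by taking $d=2$. The paper \cite{DGKNTY} ends by asking whether its assumption that $d$ is a prime power can be dropped, and case (A) answers this for $z^d+t$. Case (B) is a small extension of \cite[Proposition~5.1]{DGKNTY}, needed for (C). For general polynomial families of prime power degree, Theorem~\ref{thm:general} below extends \cite[Theorem~7.1]{DGKNTY}.

\begin{example}
Let $d=2$. The pairs $(0,2)$, $(\frac12,\frac13)$ and $(\frac15,\frac25)$ give sets of bounded height. For $(1,3)$ we obtain only the logarithmic bound. None of these pairs is covered by \cite{DGKNTY}.
\end{example}

The proof of Theorem~\ref{thm:log}(2) takes place at an archimedean place and has two steps.
\begin{itemize}
\item[(i)] If the orbits meet after equally many steps, they escape at the same rate. This is a multiplicative relation between four values of B\"ottcher coordinates, two for $f_t$ and two for $f_{\bar t}$. From it we construct a hypersurface in $\A^4$, of controlled degree and height, containing a tail of the orbit of $(a,b,\bar a,\bar b)$.
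\item[(ii)] A zero estimate shows that the orbits must then meet within $O(\log[\Q(t):\Q])$ steps.
\end{itemize}
Step (i) makes quantitative the version of Mahler's method used by Nguyen \cite{Ngu}, from whom we also take the use of the complex conjugate map; see also Xie \cite{Xie}. Those papers conclude with the classification of Medvedev and Scanlon \cite{MS}, which applies to infinite orbits. Step (ii) is a substitute, for unicritical maps, that needs only a logarithmically long piece of the orbit. For a fixed polynomial $P$, exponential degree bounds related to the equation $P^n(z)=P^n(\alpha)$ were obtained in \cite{BJS} by point counting.

For Theorem~\ref{thm:bounded}(A) we follow \cite{DGKNTY} in producing a root of unity from $p$-adic B\"ottcher coordinates. When $d$ is not a prime power its order could be too small, and we exclude this by Runge's method. Case (C) comes from measuring the height by proximity to $t=0$.

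Section~\ref{sec:heights} collects facts about heights. Section~\ref{sec:upper} bounds $h(t)$ in terms of the collision time and proves Theorem~\ref{thm:log}(1). B\"ottcher coordinates are recalled in Section~\ref{sec:Bottcher}, and the zero estimate occupies Section~\ref{sec:zero}. We finish the proof of Theorem~\ref{thm:log} in Section~\ref{sec:log} and prove the bounded height results in Section~\ref{sec:bounded}.

\section{Heights}\label{sec:heights}

\subsection{Heights of numbers and polynomials}
For a place $w$ of a number field $L$, let $|\cdot|_w$ extend the standard absolute value on $\Q$, let $\C_w$ be the completed algebraic closure of $L_w$, and put $n_w=[L_w:\Q_w]/[L:\Q]$. Liouville's inequality says that
\begin{equation}\label{eq:Liouville}
\big|\log|\beta|_w\big|\leq[L:\Q]\,h(\beta)\qquad(\beta\in L^*).
\end{equation}
For a nonzero polynomial $Q$ over $\Qbar$, let $h(Q)$ be the projective height of its coefficients. We call $2+\deg Q+h(Q)$ the \emph{size} of $Q$. If $Q=Q_1\cdots Q_l$ has at most four variables, Gelfond's inequality \cite[Theorem~1.6.13]{BG} gives
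\begin{equation}\label{eq:Gelfond}
h(Q_1)+\dots+h(Q_l)\leq h(Q)+3\deg Q.
\end{equation}
The \emph{length} of an integer polynomial is the sum of the absolute values of its coefficients. If $F_1,\dots,F_l$ have degree at most $D$ and length at most $B$, then for any tuple $\alpha$ of algebraic numbers
\begin{equation}\label{eq:evaluation}
h(1:F_1(\alpha):\dots:F_l(\alpha))\leq D\,h(1:\alpha)+\log B.
\end{equation}
By induction, $f_t^j(z)\in\Z[t,z]$ has degree $d^j$ and length less than $2^{d^j}$, and
\begin{equation}\label{eq:orbit}
h(f_t^j(z))\leq d^j\,(h(z)+h(t)+1)\qquad(z,t\in\Qbar).
\end{equation}

\subsection{Elimination}
\begin{lemma}\label{lem:elimination}
Let $Q_0,\dots,Q_J$ be nonzero polynomials over $\Qbar$ in $m\leq4$ variables, of size at most $\Lambda$, where $1\leq J\leq\Lambda$. Let $\Gamma$ be their greatest common divisor. There is a nonzero polynomial $Q'$ in the first $m-1$ variables, of size at most $\Lambda^{O(1)}$, vanishing at every common zero of the $Q_i$ at which $\Gamma\neq0$. The implied constant is absolute.
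\end{lemma}

\begin{proof}
Scale each $U_i=Q_i/\Gamma$ so that one of its coefficients is $1$. By \eqref{eq:Gelfond}, $h(U_i)\leq3\Lambda$. If $U_0$ is constant, take $Q'=1$. Otherwise, note that each irreducible factor of $U_0$ divides $V=\sum_{i=1}^J\lambda^{i-1}U_i$ for fewer than $J$ values of $\lambda$. So $U_0$ and $V$ are coprime for some integer $0\leq\lambda\leq\Lambda^2$. If one of them is free of the last variable, take it as $Q'$. If not, take their resultant in that variable. The size bound follows from \eqref{eq:evaluation} and the Sylvester determinant.
\end{proof}

\subsection{Linear equations}
Fix $\alpha_1,\alpha_2\in\Qbar$. We say that $\beta$ is \emph{$\Lambda$-bounded over $(\alpha_1,\alpha_2)$} if it is the value at $(\alpha_1,\alpha_2)$ of an integer polynomial of degree at most $\Lambda$ and length at most $e^\Lambda$. In that case
\begin{equation}\label{eq:bounded}
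|\beta|_w\leq\big(e_w\max(1,|\alpha_1|_w,|\alpha_2|_w)\big)^\Lambda,
\end{equation}
where $e_w=e$ at archimedean places and $e_w=1$ at finite places.

\begin{lemma}\label{lem:Cramer}
If a homogeneous linear system has at most $\Lambda$ unknowns and $\Lambda$-bounded coefficients, then its solution space is spanned by vectors with $2\Lambda^2$-bounded entries.
\end{lemma}

\begin{proof}
By Cramer's rule it is spanned by vectors whose nonzero entries are, up to sign, minors of order at most $\Lambda$.
\end{proof}

\section{Upper bounds on heights of parameters}\label{sec:upper}

Assume $a^d\neq b^d$. Put $K=\Q(a,b,\mu_d)$, $x_j=f_t^j(a)$ and $y_j=f_t^j(b)$. Let $S_0$ be the set of $t$ with $x_m=y_n$ for some $m\neq n$, and for $n\geq1$ let
$$S_n=\{t\in\Qbar:\ x_n\neq y_n,\ x_{n+1}=y_{n+1}\}.$$
Since $x_1\neq y_1$, we have $S=\bigcup_{n\geq0}S_n$. For $n\geq1$, each $t\in S_n$ is a root of $x_n-\xi y_n\in K[t]$ for some $\xi\in\mu_d\setminus\{1\}$. This polynomial has degree $d^{n-1}$ and leading coefficient $1-\xi$, so $S_n$ is finite. Put $A_w=\max(1,|a|_w,|b|_w)^d$. The letters $c,C$ denote positive constants independent of $n$ and $t$, whose values may change.

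\begin{prop}\label{prop:upper}
Let $h_0=d\,h(1:a:b)$.
\begin{itemize}
\item[(a)] If $t\in S_0$, then $h(t)\leq h_0+\log32$.
\item[(b)] If $t\in S_n$ with $n\geq1$, then
$$h(t)\leq\log\frac{d^{n-1}}{[K(t):K]}+h_0+3,$$
and $|t|_w\leq A_w/|d|_w$ at every finite place $w$ of $K(t)$.
\end{itemize}
\end{prop}

\begin{proof}
At an archimedean place write $\tau=|t|_w$. Both $|x_j|_w$ and $|y_j|_w$ are at most $X_j$, where $X_1=\tau+A_w$ and $X_{j+1}=X_j^d+\tau$. As $X_{j+1}+1\leq(X_j+1)^d$, we get
\begin{equation}\label{eq:majorant}
|x_j|_w,\ |y_j|_w\leq(\tau+2A_w)^{d^{j-1}}\qquad(j\geq1).
\end{equation}

(a) If $\tau\geq32A_w$, then by induction $|x_j|_w$ and $|y_j|_w$ lie between $2(\tau/4)^{d^{j-1}}$ and $(2\tau)^{d^{j-1}}$ for $j\geq1$. These intervals are disjoint and lie above $|a|_w$ and $|b|_w$, so $t\notin S_0$. If $w$ is finite and $|t|_w>A_w$, then $|x_j|_w=|y_j|_w=|t|_w^{d^{j-1}}$ for $j\geq1$, and again $t\notin S_0$. Summing over places gives (a).

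(b) Let $P=x_n-\xi y_n$ and $D=d^{n-1}$. Let $t_1,\dots,t_r$ be any distinct roots of $P$ in $\C_w$, where $w$ is a place of $K$. If $w$ is archimedean, take $\tau=2A_wD/r$. By \eqref{eq:majorant}, $|P|_w\leq2\tau^De^r$ on the circle of radius $\tau$. Jensen's formula then gives
$$|1-\xi|_w\prod_{i=1}^r\max(1,|t_i|_w)\leq2(e\tau)^r=2(2eA_wD/r)^r.$$
If $w$ is finite, the Gauss norm of $P$ on the disc of radius $A_w$ is at most $A_w^D$, so the left side is at most $A_w^r$. The case $r=1$ gives the last assertion, because $1-\xi$ divides $d$. For the first, let the $t_i$ be the conjugates of $t$ over $K$ and sum the logarithms with weights $n_w$. The factor $1-\xi$ disappears by the product formula.
\end{proof}

We will use the standard fact that if $0$ is preperiodic for $f_t$, then $t$ is an algebraic integer whose conjugates have modulus at most $2$, so that $h(t)\leq\log2$. The next proof is a variant, uniform in $t$, of the $p$-adic approach to dynamical cancellation in \cite{BMS}.

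\begin{proof}[Proof of Theorem~\ref{thm:log}(1)]
Fix $D$, and let $t\in S_n$ with $n\geq1$ and $[K(t):\Q]\leq D$. By Northcott's theorem and Proposition~\ref{prop:upper}(a), it suffices to bound $n$ when $0$ is not preperiodic for $f_t$.

Fix a prime $p\nmid d$ above which $a$ and $b$ are integral, and let $\fp\mid p$ be a prime of $K(t)$. Its residue field has at most $q=p^D$ elements, and $t$ is $\fp$-integral by Proposition~\ref{prop:upper}(b). Modulo $\fp$, the sequence $(x_j,y_j)$ is periodic for $j\geq q^2$ and eventually lies on the diagonal. Hence $x_j\equiv y_j$ for all $j\geq q^2$.

Suppose $n\geq q^2+q$. As $x_n=\xi y_n$ and $1-\xi$ is a $\fp$-unit, we have $x_n\equiv y_n\equiv0$. So $0$ is periodic modulo $\fp$, of some period $\ell\leq q$, and $x_{n-I\ell}\equiv y_{n-I\ell}\equiv0$ for $I=\lfloor(n-q^2)/\ell\rfloor\geq1$. Write $f_t^\ell(z)=\gamma+z^dU(z)$ with $U\in\Z[t][z]$. Then $\gamma\neq0$ and $\nu:=\ord_\fp\gamma\geq1$. Descending induction on $i$ gives
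$$\ord_\fp x_{n-i\ell},\ \ord_\fp y_{n-i\ell}\geq\min(\nu,d^{I-i})\qquad(0\leq i\leq I).$$
The equation $x_n=\xi y_n$ reads
$$(1-\xi)\gamma=\xi\,y_{n-\ell}^dU(y_{n-\ell})-x_{n-\ell}^dU(x_{n-\ell}).$$
Thus $\nu\geq\min(d\nu,d^I)$, which forces $\nu\geq d^I$. By \eqref{eq:orbit} and Proposition~\ref{prop:upper}(b),
$$d^I\log2\leq D\,h(\gamma)\leq Dd^q(n\log d+C).$$
Since $I\geq n/q-q-1$, this bounds $n$.
\end{proof}

\section{B\"ottcher coordinates}\label{sec:Bottcher}

Let $v$ be any place, and let $g\in\C_v[z]$ be monic of degree $d$. Let $\|g\|\geq1$ be the largest absolute value of a coefficient of $g$, and let
$$G(z)=\lim_{j\to\infty}d^{-j}\log^+|g^j(z)|_v$$
be the escape rate. There is a unique series $\phi(u)=u+O(u^2)$ with $\phi(1/g(z))=\phi(1/z)^d$. Its coefficients are polynomials over $\Q$ in those of $g$, and $1/\phi(1/z)$ is the usual B\"ottcher coordinate.

There is a constant $C_v\geq2$, depending only on $d$ and $v$, such that the following holds with $R=C_v\|g\|$. The region $|z|_v\geq R$ is mapped into itself by $g$. On it, $\phi(1/z)$ converges, is injective, satisfies the functional equation, and
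\begin{equation}\label{eq:Bottcher}
|z\phi(1/z)-1|_v\leq\frac{R}{2|z|_v},\qquad G(z)=-\log|\phi(1/z)|_v.
\end{equation}
For finite $v$ this is \cite[Theorem~6.5]{DGKNTY} together with the coefficient bounds in its proof, extending \cite{Ing}. Over $\C$ it follows from the classical product
$$z\phi(1/z)=\prod_{i\geq0}\big(g^{i+1}(z)/g^i(z)^d\big)^{-1/d^{i+1}};$$
see \cite[\S9]{Mil}. By \eqref{eq:Bottcher} and the maximum principle,
\begin{equation}\label{eq:Green}
\big|G(z)-\log^+|z|_v\big|\leq\log2R\qquad(z\in\C_v).
\end{equation}
When $g=f_t$ we write $G_t$, $\phi_t$ and $R_t$.

\begin{lemma}\label{lem:coefficients}
Let $f_t=z^d+t$ and $E=d^k$ with $k\geq1$. For $i\leq E$, the coefficient of $u^i$ in $E^EE!\,\phi_t(u)$ is a polynomial in $\Z[t]$ of degree at most $E^2$ and length at most $e^{3E^2}$.
\end{lemma}

\begin{proof}
Write $u^Ef_t^k(1/u)=1+W$. Then $W\in u\Z[t,u]$ has degree at most $E$ in $t$ and length less than $2^E$. The functional equation gives $(\phi_t(u)/u)^E\equiv(1+W)^{-1}$ modulo $u^E$, so
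$$\phi_t(u)\equiv u\sum_{i<E}\binom{-1/E}{i}W^i\pmod{u^{E+1}}.$$
These binomial coefficients have absolute value at most $1$, and their denominators divide $E^EE!$.
\end{proof}

\section{A zero estimate}\label{sec:zero}

In this section $g_i(z)=z^d+c_i$, where $c_i\in\Qbar$ and \emph{$0$ is not preperiodic for $g_i$}. In particular $c_i\neq0$. We say that a point $(z_1,\dots,z_m)$ \emph{satisfies an orbit relation} if, for some $i\neq i'$ and $l\geq0$,
\begin{equation}\label{eq:relation}
c_i^{d-1}=c_{i'}^{d-1}\qquad\text{and}\qquad z_{i'}=(c_{i'}/c_i)\,g_i^l(z_i).
\end{equation}

\subsection{Curves}
The next result is a finite-time form of a special case of the classification of invariant curves in \cite{MS,Pak}. See \cite{SY} for other recent work on the degrees of iterated curves.

\begin{prop}\label{prop:curves}
Let $\Omega\supset\Qbar$ be algebraically closed, and let $Z_0\subset\A^2_\Omega$ be an irreducible curve on which neither coordinate is constant. Put $Z_j=(g_1,g_2)^j(Z_0)$. Let $\ell\geq1$ be an integer such that $\deg Z_j\leq2^\ell$ for $0\leq j\leq14\ell$. Then an orbit relation holds identically on $Z_{14\ell}$.
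\end{prop}

\begin{proof}
Let $X_0,Y_0$ be the coordinate functions on $Z_0$, and put $X_j=g_1^j(X_0)$ and $Y_j=g_2^j(Y_0)$. The function field of $Z_j$ is $F_j=\Omega(X_j,Y_j)$. The extension $F_j/F_{j+1}$ is Galois with group $H_j\subset\mu_d^2$. Put $e_j=|H_j|$ and $\alpha_j=[F_j:\Omega(X_j)]$. Then
\begin{equation}\label{eq:degrees}
e_j\alpha_{j+1}=d\alpha_j,\qquad\text{and}\qquad1\leq\alpha_j\leq2^\ell\ \text{ for }j\leq14\ell.
\end{equation}
Let $N_j$ be the normalization of the affine curve $Z_j$. The maps $N_j\to N_{j+1}$ are finite. In Steps 1--3 all indices are at most $14\ell$.

\smallskip
\emph{Step 1: $N_j\cong\A^1$ for $j\geq4\ell+3$.}
Let $\chi_j=2\,\mathrm{genus}(N_j)-2+\#\{\text{punctures of }N_j\}$. The degree bound gives $\chi_0<2^{2\ell}$, and Riemann--Hurwitz gives $\chi_j\geq e_j\chi_{j+1}$. By \eqref{eq:degrees}, $e_0\cdots e_{j-1}\geq2^{j-\ell}$. Hence for $j\geq3\ell$ we have $\chi_j\leq0$, so $N_j$ is $\A^1$ or $\Gm$.

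Put $i=3\ell$, and suppose that $N_j\cong\Gm$ with $j\geq i+2$. Then $N_i\cong\Gm$ as well, and $\pi:N_i\to N_j$ is unramified. The function $X_j$ on $N_j$ is finite at no more than one puncture. So one of the two distinct numbers $g_1^{j-i}(0)$, $g_1^{j-i-1}(0)$ is not its value at a puncture; call that number $\gamma$.

Consider the ramification above $\gamma$ (the sum of the local degrees minus one) of the map $X_j\circ\pi=g_1^{j-i}\circ X_i$ of complete curves. It is positive, since $\gamma$ is a critical value of $g_1^{j-i}$. It is a multiple of $\deg\pi=d^{j-i}\alpha_i/\alpha_j$, since $\pi$ is unramified above $\gamma$. On the other hand, because $0$ is not preperiodic, $g_1^{j-i}$ has ramification at most $d(d-1)$ above $\gamma$. Also $X_i$ has total ramification $2\alpha_i-2$. Therefore
$$d^{j-i}\alpha_i/\alpha_j\leq d(d-1)\alpha_i+2\alpha_i\leq d^2\alpha_i,$$
and so $j\leq4\ell+2$.

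\smallskip
\emph{Step 2: choice of coordinates.}
For $j\geq4\ell+3$ the group $H_j$ acts faithfully on $\A^1$. It is thus cyclic, and $e_j\mid d$. By \eqref{eq:degrees}, $\alpha_j$ is then nondecreasing, and it at least doubles whenever $e_j\neq d$. This happens at most $\ell$ times. So there is $j$ with $5\ell+3\leq j\leq8\ell+3$ and $e_j=e_{j+1}=e_{j+2}=d$. For $j\leq i\leq j+2$, choose a coordinate $s_i$ on $N_i$ in which $H_i$ acts through multiplication by $\mu_d$. Then $s_i^d$ is a coordinate on $N_{i+1}$.

Write $\alpha_j=\dots=\alpha_{j+3}=d^m\beta$ with $d\nmid\beta$, so that $m\leq\ell$. We claim that $U_i:=X_{i-m}$ lies in $F_i$ for $j\leq i\leq j+3$. Indeed $N_{i-m}\cong\A^1$, so $F_{i-m}/\Omega(X_i)$ is totally ramified at infinity, and the degree of each intermediate field equals its local degree there. The field $\Omega((1/X_i))$ has exactly one extension of each degree. So the compositum of $F_i$ and $\Omega(X_{i-m})$ has degree $\operatorname{lcm}(d^m\beta,d^m)=\alpha_i$ over $\Omega(X_i)$, which proves the claim. Being integral over $\Omega[X_i]$, the function $U_i$ is a polynomial on $N_i$, of degree $\beta$.

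\smallskip
\emph{Step 3: $\beta=1$.}
For $j\leq i\leq j+2$ we have $U_i^d=U_{i+1}-c_1\in F_{i+1}$. Comparing leading terms gives $U_i(\epsilon s_i)=\epsilon^\beta U_i(s_i)$ for $\epsilon\in\mu_d$. Hence $U_i=s_i^uV_i(s_i^d)$ for a polynomial $V_i$, where $u\geq1$ is the residue of $\beta$ modulo $d$. So $U_{i+1}-c_1$ has at most $1+(\beta-1)/d$ distinct zeros on $N_{i+1}$.

It follows that each of $U_{j+1}$ and $U_{j+2}$ has ramification at least $(\beta-1)(1-1/d)$ above $c_1$. By symmetry the same holds above $\epsilon^\beta c_1\neq c_1$, where $\epsilon$ generates $\mu_d$. The total finite ramification is $\beta-1$. So if $\beta>1$, then $d=2$ and both polynomials have exactly the critical values $\pm c_1$.

In that case take a critical point of $U_{j+1}$ with value $c_1$. It is not $s_{j+1}=0$, where $U_{j+1}$ vanishes, so $N_{j+1}\to N_{j+2}$ is unramified at it. Since $U_{j+2}=g_1(U_{j+1})$, the number $g_1(c_1)$ is a critical value of $U_{j+2}$. Then $g_1(c_1)=\pm c_1$, and $0$ is preperiodic, a contradiction.

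\smallskip
\emph{Step 4: the relation.}
We have shown that $X_{i-m}$ is a scalar multiple of $s_i$ for $j\leq i\leq j+2$. The same argument applies to $Y_{i-m'}$, for some $0\leq m'\leq\ell$. Write $Y_{i-m'}=\lambda_iX_{i-m}$. Applying $g_2$ and comparing coefficients gives $\lambda_{i+1}=\lambda_i^d=c_2/c_1$ for $i=j,j+1$. So $\omega=c_2/c_1$ satisfies $\omega^{d-1}=1$, and $g_2(\omega z)=\omega g_1(z)$. Hence $Y_{i-m'}=\omega X_{i-m}$ for every $i>j$. Taking $i=14\ell+\max(m,m')$ gives an orbit relation on $Z_{14\ell}$.
\end{proof}

\subsection{Orbits on a hypersurface}
\begin{prop}\label{prop:zero}
There is $\kappa_0$, depending only on $d$, with the following property. Let $m\leq4$, $F=(g_1,\dots,g_m)$, $\bp_0\in\Qbar^m$ and $\bp_j=F^j(\bp_0)$. Suppose that all $h(c_i)\leq\Lambda$, and that a nonzero polynomial $Q$ of size at most $\Lambda$ vanishes at $\bp_j$ for $0\leq j\leq\kappa_0\log\Lambda$. Then for some $j$ in this range, either a coordinate of $\bp_j$ has height at most $\Lambda^{\kappa_0}$, or $\bp_j$ satisfies an orbit relation.
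\end{prop}

\begin{proof}
We construct a constant $\kappa_0(m)$ by induction on $m$. For $m=1$, a root of $Q$ has height at most $3\Lambda$ by \eqref{eq:Gelfond}.

Let $m\geq2$, $\ell=\lceil\log_2\Lambda\rceil$ and $J=14\ell$. By \eqref{eq:evaluation}, the polynomials $Q\circ F^i$ with $0\leq i\leq J$ have size at most $\Lambda^{O(1)}$, with implied constant depending on $d$. Let $\Gamma$ be their greatest common divisor, and let $Q'$ be given by Lemma~\ref{lem:elimination}. Choose $\Lambda'=\Lambda^{O(1)}$ exceeding both $\Lambda$ and the size of $Q'$, and put $J'=\kappa_0(m-1)\log\Lambda'$. Take $\kappa_0(m)$ so large that $\kappa_0(m)\log\Lambda\geq J+J'$. Then all the $Q\circ F^i$ vanish at $\bp_j$ for $j\leq J'$.

If $\Gamma(\bp_j)\neq0$ for all $j\leq J'$, apply the induction hypothesis to $Q'$ and the first $m-1$ coordinates.

Otherwise some $\bp_j$ with $j\leq J'$ lies on an irreducible component $V$ of $\{\Gamma=0\}$. For $i\leq J$ we have $F^i(V)\subset\{Q=0\}$. If the equation of $V$ involves one variable only, it is a linear factor of $Q$, and a coordinate of $\bp_j$ has height at most $3\Lambda$. Suppose instead that it involves two variables, say the first two. Let $(z_1,\dots,z_m)$ be a generic point of $V$, and let $\Omega$ be the algebraic closure of $\Qbar(z_3,\dots,z_m)$. Then $z_3,\dots,z_m$ are algebraically independent, and $(z_1,z_2)$ is a generic point of a curve $Z_0$ over $\Omega$ with nonconstant coordinates. For $i\leq J$, the nonzero polynomial $Q(X,Y,g_3^i(z_3),\dots,g_m^i(z_m))$ vanishes on $Z_i$, so $\deg Z_i\leq2^\ell$. By Proposition~\ref{prop:curves}, the generic point of $F^J(V)$ satisfies an orbit relation. The relation is defined over $\Qbar$, so it holds at $\bp_{j+J}$.
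\end{proof}

\section{The proof of Theorem~\ref{thm:log}(2)}\label{sec:log}

In this section $\Qbar\subset\C$, and $G_t$ is the complex escape rate of $f_t=z^d+t$.

\subsection{Points with equal escape rates}
\begin{theorem}\label{thm:equal}
There is $\kappa_1$, depending only on $d$, with the following property. Let $\Lambda\geq2$, and let $t,x,y\in\Qbar$ have height at most $\Lambda$ and generate a field of degree at most $\Lambda$. Assume that $0$ is not preperiodic for $f_t$, that $t^{d-1}\notin\R$, and that $G_t(x)=G_t(y)\geq1$. Then $f_t^j(x)=f_t^j(y)$ for some $j\leq\kappa_1\log\Lambda$.
\end{theorem}

\begin{proof}
Implied constants in this proof depend only on $d$. Put
$$F=(f_t,f_t,f_{\bar t},f_{\bar t}),\qquad\bp_j=F^j(x,y,\bar x,\bar y).$$
All of these are defined over a field $L$ of degree at most $\Lambda^2$. By \eqref{eq:Liouville}, $R=R_t$ satisfies $\log R=O(\Lambda^2)$. Consider only $j$ with $d^j>\log(2R^2)$. By \eqref{eq:orbit} and \eqref{eq:Green}, each coordinate $z$ of $\bp_j$ satisfies
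\begin{equation}\label{eq:coordinates}
h(z)\leq3\Lambda d^j,\qquad\log|z|\geq d^j-\log2R>\log R.
\end{equation}
Let $\mathbf u_j$ be the point whose coordinates are the reciprocals of those of $\bp_j$, and put
$$\Theta(u_1,u_2,u_3,u_4)=\phi_t(u_1)\phi_{\bar t}(u_3)-\phi_t(u_2)\phi_{\bar t}(u_4).$$
Since $\phi_{\bar t}(\bar u)=\overline{\phi_t(u)}$, equation \eqref{eq:Bottcher} gives
$$\Theta(\mathbf u_j)=e^{-2d^jG_t(x)}-e^{-2d^jG_t(y)}=0.$$

Let $q$ be the least power of $d$ with $q\geq13\Lambda^3$, and put $E=q^4$. Let $\mathfrak m$ be the maximal ideal of $L[[u_1,\dots,u_4]]$. As $\Theta$ has order $2$, the ideal $(\Theta)+\mathfrak m^E$ has codimension
$$\sum_{i<E}(i+1)^2\leq E^3<(q^3+1)^4.$$
So there are a polynomial $Q\neq0$ of degree at most $q^3$ in each variable and a polynomial $B$ of degree less than $E$ such that
$$Q-B\Theta\in\mathfrak m^E.$$
This condition is a linear system in at most $2E^4$ unknowns. After multiplication by $(E^EE!)^2$, its coefficients are $6E^2$-bounded over $(t,\bar t)$, by Lemma~\ref{lem:coefficients}. By Lemma~\ref{lem:Cramer} we may assume that the coefficients of $Q$ and $B$ are $E^9$-bounded, still with $Q\neq0$.

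By \eqref{eq:bounded} and \eqref{eq:Bottcher}, $\log|Q-B\Theta|\leq O(E^9\Lambda^2)$ on the polydisc of radius $1/R$. This function vanishes to order at least $E$ at the origin and agrees with $Q$ at $\mathbf u_j$. The Schwarz lemma and \eqref{eq:coordinates} give
$$\log|Q(\mathbf u_j)|\leq-q^4d^j+O(E^9\Lambda^2).$$
On the other hand $h(Q(\mathbf u_j))\leq12q^3\Lambda d^j+O(E^9\Lambda)$. So if $Q(\mathbf u_j)\neq0$, then \eqref{eq:Liouville} gives
$$\log|Q(\mathbf u_j)|\geq-12q^3\Lambda^3d^j-O(E^9\Lambda^3).$$
By the choice of $q$, the two bounds together force $d^j\leq\Lambda^{O(1)}$.

Thus there is $j_0=O(\log\Lambda)$ such that $(z_1z_2z_3z_4)^{q^3}Q(1/z_1,\dots,1/z_4)$ vanishes at $\bp_j$ for all $j\geq j_0$. This polynomial has size at most $\Lambda_1$, where $\Lambda\leq\Lambda_1\leq\Lambda^{O(1)}$. By \eqref{eq:Liouville} and \eqref{eq:coordinates}, each coordinate of $\bp_j$ has height at least $(d^j-\log2R)/\Lambda$. Increasing $j_0$ by $O(\log\Lambda)$, we may assume that this exceeds $\Lambda_1^{\kappa_0}$ for $j\geq j_0$.

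Proposition~\ref{prop:zero}, applied to $\bp_{j_0}$, now shows that $\bp_j$ satisfies an orbit relation for some $j=O(\log\Lambda)$. Since $t^{d-1}\neq\bar t^{\,d-1}$, the relation links the first two coordinates or the last two. After complex conjugation if necessary, it says that one of $f_t^j(x)$, $f_t^j(y)$ is the image of the other under some $f_t^l$. Their escape rates are equal and positive, so $l=0$.
\end{proof}

\subsection{Parameters with $t^{d-1}$ real}
\begin{lemma}\label{lem:lines}
Let $a,b\in\C$ satisfy $a^d\neq b^d$ and $\bar a^d\neq\omega b^d$ for all $\omega\in\mu_{d-1}$. Then the set of $t\in\C$ with $t^{d-1}\in\R$ and $G_t(a)=G_t(b)$ is bounded.
\end{lemma}

\begin{proof}
As $t\to\infty$ we have $x_j\sim t^{d^{j-1}}$. Applying \eqref{eq:Bottcher} at $x_3=x_2^d+t$ gives
$$d\,G_t(a)=\log|t+a^d|+\frac1d\log\Big|1+\frac{t}{(t+a^d)^d}\Big|+O(|t|^{-3}).$$
Hence
$$d\,(G_t(a)-G_t(b))=\Re\Big(\frac{a^d-b^d}{t}-\frac{a^{2d}-b^{2d}}{2t^2}-\frac{a^d-b^d}{t^d}\Big)+O(|t|^{-3}).$$
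Suppose that this vanishes on an unbounded subset of a line $\eta\R$ with $\eta^{2(d-1)}=1$. Put $\alpha=a^d/\eta$ and $\beta=b^d/\eta$. The first term gives $\Re\alpha=\Re\beta$. The third term is then negligible: it is $O(|t|^{-3})$ if $d\geq3$, and it is purely imaginary if $d=2$, since then $\eta=\pm1$. So the second term gives $\Re\alpha^2=\Re\beta^2$. It follows that $\beta=\alpha$ or $\beta=\bar\alpha$. That is, $a^d=b^d$ or $\bar a^d=\eta^{-2}b^d$, and both are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(2)]
By Lemma~\ref{lem:lines} there is $T>2$ such that, for every embedding $\sigma:K\to\C$ and all $|t|>T$, the equality $G_t(\sigma a)=G_t(\sigma b)$ implies $t^{d-1}\notin\R$ and $G_t(\sigma a)\geq1$.

By Proposition~\ref{prop:upper}(a) we need only consider $t\in S_n$ with $n\geq1$. Put $D=[\Q(t):\Q]$. If all conjugates of $t$ have modulus at most $T$, then $h(t)\leq C$ by the last assertion of Proposition~\ref{prop:upper}(b). Otherwise choose $\sigma:K(t)\to\C$ with $|\sigma t|>T$. Since $h(t)\leq n\log d+C$, Theorem~\ref{thm:equal} applies to $\sigma t,\sigma a,\sigma b$ with $\Lambda=CDn$. As $x_j\neq y_j$ for $j\leq n$, we get $n\leq\kappa_1\log(CDn)$, and therefore
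$$n\leq2\kappa_1\log D+C.$$
Thus $h(t)\leq(2\kappa_1\log d)\log D+C$.
\end{proof}

\section{Bounded height in families}\label{sec:bounded}

\subsection{Separation at a finite place}\label{subsec:separation}
In this subsection only, $K$ is any number field, $f\in K[t][z]$ is any monic polynomial of degree $d\geq2$, and $a,b\in K[t]$. We keep the notation $x_j,y_j$, and we assume that $\deg_tx_j$ is unbounded. We say that $a$ and $b$ are \emph{separated} at a finite place $v$ of $K$ if the $v$-adic escape rates satisfy
$$\inf_{t\in\C_v}\max\big(G_t(a(t)),G_t(b(t))\big)>0.$$

\begin{lemma}\label{lem:roots}
Suppose that $a,b$ are separated at $v$. There are $j_0$ and $C$ with the following property. Let $t\in\Qbar$ satisfy $x_n\neq y_n$ and $x_{n+1}=y_{n+1}$, with $n\geq j_0$, and let $w\mid v$ be a place of $K(t)$. Then there are roots of unity $\zeta_j\in K(t)_w$, for $j\geq j_0$, such that:
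\begin{itemize}
\item[(a)] $\zeta_{j+1}=\zeta_j^d$, $\zeta_n\neq1$ and $\zeta_{n+1}=1$;
\item[(b)] $|1/y_j|_w$ and $|x_j/y_j-\zeta_j|_w$ are at most $2^{-d^{j-j_0}}$;
\item[(c)] the order of $\zeta_{j_0}$ is at most $C\,[K(t):K]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_t(a)=G_t(b)$, and we claim that this is at least $c\log R_t$. For $t$ in a bounded set, this follows from separation. For large $t$, fix $j$ such that $x_j$ has larger degree than every coefficient of $f$. Then $|x_j|_w\geq R_t$, so $G_t(a)\geq d^{-j}\log R_t$.

By \eqref{eq:Green} there is therefore $j_0$, independent of $t$, such that $|x_j|_w=|y_j|_w\geq R_t^{2d^{j-j_0}}$ for $j\geq j_0$. Put $\zeta_j=\phi_t(1/y_j)/\phi_t(1/x_j)$. The functional equation and the injectivity of $\phi_t$ give (a), and \eqref{eq:Bottcher} gives (b). The cyclotomic character of $K_v$ has open image in $\prod_{\ell\mid d}\Z_\ell^*$. So a root of unity whose order $M$ divides a power of $d$ has degree at least $cM$ over $K_v$. This gives (c).
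\end{proof}

\begin{theorem}\label{thm:general}
If $d$ is a prime power and $a,b$ are separated at some finite place, then Conjecture~\ref{conj} holds for $(f,a)$ and $(f,b)$.
\end{theorem}

\begin{proof}
Put $\widehat h(a)=\lim d^{-j}\deg x_j>0$, and define $\widehat h(b)$ likewise. By \cite[Theorem~1.7]{DGKNTY}, it suffices to bound the heights of the solutions of those equations $x_m=y_n$ for which $d^m\widehat h(a)=d^n\widehat h(b)$. The difference $m-n$ is then fixed. Replacing $a$ or $b$ by an iterate, which preserves separation, we may assume that $m=n$.

Apart from finitely many, the solutions $t$ are as in Lemma~\ref{lem:roots}. Since $d$ is a prime power, (a) shows that $\zeta_{j_0}$ has order greater than $d^{n-j_0}$. So $[K(t):K]\geq cd^n$ by (c). The nonzero polynomial $x_{n+1}-y_{n+1}$ has degree $O(d^n)$, and it has height $O(d^n)$ by \cite[Corollary~4.9]{DGKNTY}. Now \eqref{eq:Gelfond} gives $h(t)\leq C$.
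\end{proof}

\begin{remark}
This contains \cite[Theorem~7.1]{DGKNTY}. Under the hypotheses of that theorem $|b|_v>1$, and we have $G_t(b)=\log|b|_v$ for $|t|_v<|b|_v$, while $G_t(a)=\widehat h(a)\log|t|_v>0$ for $|t|_v\geq|b|_v$.
\end{remark}

\subsection{Arbitrary degree}
We return to $f_t=z^d+t$ and the notation of Section~\ref{sec:upper}.

\begin{lemma}\label{lem:separated}
If $|a-\xi b|_v>1$ for all $\xi\in\mu_d$ at a finite place $v$, then $a,b$ are separated at $v$.
\end{lemma}

\begin{proof}
Fix $t\in\C_v$, and put $\rho=\max(1,|t|_v^{1/d})$ and $M_j=\max(|x_j|_v,|y_j|_v)$. The ultrametric inequality shows that
\begin{equation}\label{eq:escape}
\max(G_t(a),G_t(b))\geq d^{-j}\log\max(M_j,\rho)\qquad\text{if }M_j\neq\rho.
\end{equation}
Let $\delta_j$ and $\Delta_j$ be the least and greatest values of $|x_j-\xi y_j|_v$ for $\xi\in\mu_d$, and put $\eta=\max_\xi|1-\xi|_v$. Then $\Delta_j=\max(\delta_j,\eta M_j)\leq M_j$, and $\delta_0>1$ is independent of $t$. If $M_0\neq\rho$, then \eqref{eq:escape} gives the lower bound $\log\delta_0$.

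Suppose $M_0=\rho$. Whenever $M_j=M_{j+1}=\rho$ and $\delta_j>1$, we have
$$\Delta_{j+1}\geq|x_j^d-y_j^d|_v\geq\delta_j^{d-1}\Delta_j>\eta\rho,$$
and so $\delta_{j+1}=\Delta_{j+1}\geq\delta_j^d$. Thus $M_0=\dots=M_j=\rho$ implies $\rho\geq\delta_0^{d^j}$. There is therefore a largest such $j$, and \eqref{eq:escape} at $j+1$ gives the lower bound $d^{-1}\log\delta_0$.
\end{proof}

The next lemma is an inequality of Runge type; compare \cite[\S9.6]{BG} and \cite{Hab}. It limits how close a point of the curve $f_t^k(X)=\xi f_t^k(Y)$ can be to a small Galois-stable set of points at infinity.

\begin{lemma}\label{lem:Runge}
Let $E=d^k$ with $k\geq1$, let $1\leq M\leq E$ be an integer, and let $\xi\in\mu_d\setminus\{1\}$. Let $t,x,y$ lie in a number field $L\ni\xi$. Suppose that $0$ is not preperiodic for $f_t$, that $y\neq0$, and that $f_t^k(x)=\xi f_t^k(y)$. Then
$$\lambda_M:=\sum_{w\nmid\infty}n_w\log^+\frac1{\max(|1/y|_w,|(x/y)^M-1|_w)}$$
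satisfies
$$\lambda_M\leq\frac{4M}{E}\,h(1:x:y)+\big(E(2+h(t))\big)^{O(1)},$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
The projective curve $f_t^k(X)=\xi f_t^k(Y)$ meets the line at infinity in $E$ distinct points. An affine singular point would give $f_t^i(0)=\xi f_t^j(0)$ for some $i,j\geq1$, and then $0$ would be preperiodic. So the curve is smooth, hence irreducible. In the coordinates $U=1/Y$, $V=X/Y$ its equation is
$$\Theta(U,V)=U^E\big(f_t^k(V/U)-\xi f_t^k(1/U)\big).$$
This polynomial has degree $E$ and vanishes at $(u,s)=(1/y,x/y)$.

Let $I=(U,V^M-1)$ and $T=\lfloor E^2/(2M)\rfloor\geq E^2/(4M)$. Since $\Theta(0,V)=V^E-\xi$, the order of $\Theta$ at each of the $M$ zeros of $I$ is at most one. So $(\Theta)+I^T$ has codimension at most $MT<E(E+1)/2$ in $L[U,V]$. Hence there are $Q\neq0$ of degree less than $E$ and $B$ with $Q-B\Theta\in I^T$.

The polynomials $V^lU^i(V^M-1)^j$ with $0\leq l<M$ form a $\Z$-basis of $\Z[U,V]$, and those with $i+j\geq T$ span $I^T$. So we may take $\deg B<MT\leq E^2$. The coordinates of a monomial in this basis are binomial coefficients. By Lemma~\ref{lem:Cramer} we may therefore assume that the coefficients of $Q$ and $B$ are $E^{O(1)}$-bounded over $(t,\xi)$.

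Suppose that $Q(u,s)=0$. As $Q$ and $\Theta$ are coprime, Lemma~\ref{lem:elimination} and \eqref{eq:Gelfond} give $h(u)\leq(E(2+h(t)))^{O(1)}$. This suffices, because $\lambda_M\leq h(u)$.

Suppose that $Q(u,s)\neq0$. At a place contributing to $\lambda_M$ we have $|s|_w=1$, and expanding $Q-B\Theta$ in the basis above gives
$$|Q(u,s)|_w\leq\max(1,|t|_w)^{E^{O(1)}}\max(|u|_w,|s^M-1|_w)^T.$$
At every other place,
$$|Q(u,s)|_w\leq\big(e_w\max(1,|t|_w)\big)^{E^{O(1)}}\max(1,|u|_w,|s|_w)^E.$$
The product formula yields $T\lambda_M\leq E\,h(1:x:y)+E^{O(1)}(1+h(t))$.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $d\geq2$ be arbitrary, and suppose that $a,b$ are separated at a finite place $v$. Then $[K(t):K]\geq cd^n$ for all $n\geq1$ and all $t\in S_n$ such that $0$ is not preperiodic for $f_t$. Consequently $S$ has bounded height.
\end{theorem}

\begin{proof}
Put $\rho=\log(d^n/[K(t):K])\leq n\log d$. We assume that $\rho$ is large and derive a contradiction. Let $k=\lceil2\log_2\rho\rceil$, so that $E=d^k\leq\rho^{O(1)}$ and $n-k\geq j_0$.

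Let $w\mid v$ be a place of $K(t)$. By Lemma~\ref{lem:roots}(c), the order of $\zeta_{j_0}$ is at most $Cd^ne^{-\rho}<d^{n-k-j_0}$. So some prime $\ell\mid d$ divides this order to a lower power than it divides $d^{n-k-j_0}$. The order of $\zeta_{n-k}$ is then prime to $\ell$. It also divides $d^{k+1}$, and hence it divides $M_\ell=(d/\ell)^{k+1}$. Note that $M_\ell/E\leq d2^{-k}\leq d/\rho^2\leq1$.

Apply Lemma~\ref{lem:Runge} to $(x,y)=(x_{n-k},y_{n-k})$ and to each $M_\ell$. By Lemma~\ref{lem:roots}(b), every $w\mid v$ contributes at least $n_wd^{n-k-j_0}\log2$ to one of the sums $\lambda_{M_\ell}$. By Proposition~\ref{prop:upper}(b) and \eqref{eq:orbit}, we have $h(t)\leq\rho+C$ and $h(1:x:y)\leq C\rho\,d^{n-k}$. Therefore
$$c\,d^{n-k}\leq\sum_{\ell\mid d}\lambda_{M_\ell}\leq\frac{C}{\rho}\,d^{n-k}+\rho^{O(1)}.$$
Since $d^{n-k}\geq e^\rho/E$, this fails for large $\rho$. So $\rho$ is bounded.

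The last assertion follows from Proposition~\ref{prop:upper}, since the excluded parameters have height at most $\log2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:bounded}}
Case (A) follows from Lemma~\ref{lem:separated} and Theorem~\ref{thm:degree}. In the other cases it suffices, by Proposition~\ref{prop:upper}(a), to treat $t\in S_n$ with $n$ large. Write $x_n=\xi y_n$ as before.

\begin{proof}[Proof in case (B)]
Extend $v$ to $K(t)$. If $|t|_v\leq1$, then $x_j-y_j$ has the same nonzero reduction as $(a-b)^{d^j}$ for all $j$, which is impossible. So $|t|_v>1$, and $|x_j|_v=|y_j|_v=|t|_v^{d^{j-1}}$ for $j\geq1$. The numbers $\epsilon_j=|x_j/y_j-1|_v$ satisfy $\epsilon_1=1/|t|_v$ and
$$\epsilon_{j+1}=|(x_j/y_j)^d-1|_v\leq\max(\epsilon_j^d,\ \epsilon_j/p).$$
By induction,
$$1/p\leq|\xi-1|_v=\epsilon_n\leq\max\big(|t|_v^{-d^{n-1}},\ 1/(p|t|_v)\big).$$
Thus $1<|t|_v\leq p^{1/d^{n-1}}$, and $\Q_p(t)/\Q_p$ has ramification index at least $d^{n-1}$. Proposition~\ref{prop:upper}(b) now bounds $h(t)$.
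\end{proof}

\begin{proof}[Proof in case (C)]
If $b$ is not an algebraic integer, case (A) applies. If $b$ is an algebraic integer with a conjugate on the unit circle, then $b$ is a unit and $d$ is a prime power, so case (B) applies. We may therefore assume that $|b|_v\neq1$ at all archimedean places. Note that $t\neq0$, because $b\neq0$.

We claim that there are $c>0$ and numbers $\epsilon_v\in(0,1]$, equal to $1$ for all but finitely many places $v$ of $K$, such that for $w\mid v$ and large $n$
\begin{equation}\label{eq:dichotomy}
|t|_w\geq\epsilon_v\qquad\text{or}\qquad\log|t|_w\leq-cd^n.
\end{equation}
If $v$ is finite and $|b|_v\geq1$, then $|t|_w<1$ would give $|x_n|_w<1\leq|y_n|_w$, so we may take $\epsilon_v=1$. If $v$ is archimedean and $|b|_v>1$, then for small $t$ the orbit of $b$ escapes while that of $0$ is bounded. Again the first alternative holds.

There remain finitely many $v$ with $|b|_v<1$. For each of them there is $j_1$ such that $|x_{j_1}|_w,|y_{j_1}|_w\leq1/4$ for all small $t$. From $2|f_t(z)|_w\leq\max((2|z|_w)^d,4|t|_w)$ we get, for such $t$,
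$$2|x_j|_w,\ 2|y_j|_w\leq\max\big(2^{-d^{j-j_1}},\,4|t|_w\big)\qquad(j\geq j_1).$$
Since $(1-\xi)t=\xi y_{n-1}^d-x_{n-1}^d$, it follows for $n>j_1$ that
$$|1-\xi|_w\,|t|_w\leq\max\big(2^{-d^{n-j_1}},\,(4|t|_w)^d\big).$$
For small $t\neq0$ the left side exceeds $(4|t|_w)^d$, and the claim follows.

If the first alternative in \eqref{eq:dichotomy} holds at every $w$, then $h(t)=h(1/t)\leq-\sum_vn_v\log\epsilon_v$. Otherwise put $\rho=\log(d^n/[K(t):K])$. By \eqref{eq:Liouville} and Proposition~\ref{prop:upper}(b),
$$ce^\rho\leq h(t)\leq\rho+C.$$
So $\rho$ is bounded, and hence so is $h(t)$.
\end{proof}

Three problems remain. The first is to remove the logarithm from Theorem~\ref{thm:log}(2). By Proposition~\ref{prop:upper} it would suffice to show that elements of $S_n$ have degree at least $cd^n$. Section~\ref{sec:log} gives only $cd^{\delta n}$, for some $\delta>0$ and for elements of large height. The second is to treat the pairs excluded from Theorem~\ref{thm:log}(2), for which complex conjugation can account for the equality of escape rates. The third is to extend Theorem~\ref{thm:general} to all degrees for families other than $z^d+t$.

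\begin{thebibliography}{DGKNTY}

\bibitem[AMZ]{AMZ} F.~Amoroso, D.~Masser and U.~Zannier, \emph{Bounded height in pencils of finitely generated subgroups}, Duke Math. J. \textbf{166} (2017).

\bibitem[BMS]{BMS} J.~P. Bell, Y.~Matsuzawa and M.~Satriano, \emph{On dynamical cancellation}, arXiv:2106.11544.

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BJS]{BJS} G.~Boxall, G.~Jones and H.~Schmidt, \emph{Rational values of transcendental functions and arithmetic dynamics}, arXiv:1808.07676.

\bibitem[DGKNTY]{DGKNTY} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D. Nguyen, T.~J. Tucker and H.~Ye, \emph{Bounded height in families of dynamical systems}, Int. Math. Res. Not. (2019). Numbering as in arXiv:1703.05365.

\bibitem[GS]{GS} D.~Ghioca and N.~Shadgar, \emph{Collision of orbits for families of polynomials defined over number fields}, arXiv:2607.26044.

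\bibitem[Hab]{Hab} P.~Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, arXiv:1608.04206.

\bibitem[Ing]{Ing} P.~Ingram, \emph{Arboreal Galois representations and uniformization of polynomial dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013).

\bibitem[MS]{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem[Mil]{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Ngu]{Ngu} K.~D. Nguyen, \emph{Transcendence of polynomial canonical heights}, arXiv:2112.14937.

\bibitem[Pak]{Pak} F.~Pakovich, \emph{Invariant curves for endomorphisms of $\mathbb P^1\times\mathbb P^1$}, Math. Ann. \textbf{385} (2023).

\bibitem[SY]{SY} S.~Saleh and J.~W. Yap, \emph{Degree growth of iterates of curves and likely intersections}, arXiv:2609.20580.

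\bibitem[Xie]{Xie} J.~Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, arXiv:2202.09032.

\end{thebibliography}

\end{document}
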